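\documentclass[a4paper]{article}

\usepackage[boxruled]{algorithm2e}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nnz}{nnz}

\title{Near-Optimal Subspace Embeddings\\ from Sketches of Constant Column Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

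\begin{abstract}
An oblivious subspace embedding of $d$-dimensional subspaces with small distortion $\eps$ and a constant number of nonzero entries per column needs $\Omega(d^2/\eps^2)$ rows. We show that this quadratic cost disappears if the sketch may be decoded before it is used. We construct a random matrix $\Pi\in\R^{m\times n}$ with eight nonzero entries per column and $m=O(\eps^{-2}d\log d)$ rows such that, for every $A\in\R^{n\times d}$, a matrix $B$ with $\|Bx\|_2=(1\pm\eps)\|Ax\|_2$ for all $x$ can be computed efficiently from $\Pi$ and $\Pi A$ with probability $9/10$. This gives turnstile streaming algorithms with constant update time for subspace embedding, in space within a factor $O(\log d)$ of optimal, and for least squares regression, in optimal space when $\eps\le1/\log d$. We also prove that $m=\Omega(\eps^{-2}d\log d/\log\log d)$ for every constant column sparsity and every decoder, so our construction is optimal up to a factor $O(\log\log d)$.
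\end{abstract}

\section{Introduction}

Many algorithms for regression and low-rank approximation begin by replacing a tall matrix $A\in\R^{n\times d}$ with a short sketch $\Pi A$, where $\Pi$ is drawn independently of $A$~\cite{Sar06,CW17,W14}. Such a sketch can be formed in one pass and maintained in a turnstile stream, that is, under additive updates to the entries of $A$. Its size is governed by the number $m$ of rows of $\Pi$. The time per update is governed by the \emph{column sparsity} $s$, the largest number of nonzero entries in a column of $\Pi$. What the applications need from the sketch is the following.

\begin{definition}
A random matrix $\Pi\in\R^{m\times n}$ is an \emph{$(n,d,\eps,\delta)$-decodable subspace embedding} if there is an algorithm, called the decoder, which for every fixed $A\in\R^{n\times d}$ computes from $\Pi$ and $\Pi A$ a matrix $B$ such that
\[
\Pr\left\{\forall x\in\R^d,\ (1-\eps)\|Ax\|_2\le\|Bx\|_2\le(1+\eps)\|Ax\|_2\right\}\ge1-\delta.
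\]
It is an \emph{oblivious subspace embedding} (OSE) if one can take $B=\Pi A$.
\end{definition}

In this discussion $\delta$ is a small constant and $n$ is large. Every decodable embedding has $m=\Omega(d/\eps^2)$, because even approximating the operator norm of $A$ takes $\Omega(d^2/\eps^2)$ linear measurements~\cite{LW16}.

The study of sparse sketches has concentrated on OSEs, where one must choose between small $s$ and small $m$. Count-Sketch has $s=1$ and $m=O(d^2/\eps^2)$~\cite{CW17,MM13,NN13}. At the other end, Nelson and Nguyen~\cite{NN13} conjectured that $m=O(d/\eps^2)$ is possible with $s=O(\eps^{-1}\log d)$. After a series of works including~\cite{Coh16,CDDR24,CDD25}, this was proved by Heidary~\cite{Hei26}. The choice is unavoidable. Nelson and Nguyen~\cite{NN14} showed that $m=\Omega(\eps^2d^2)$ when $s$ is below a constant multiple of $1/\eps$. Li and Liu~\cite{LL22} asked whether the target dimension of the sparse constructions can be reduced. They proved that Count-Sketch is optimal for $s=1$ and that $m=\Omega(\eps^{O(\delta)}d^2)$ for $s\le1/(9\eps)$. Their later work~\cite{LL26} gives $m=\Omega(d^2/\eps^2)$ for every fixed $s$, provided that $\eps$ is small enough and $d\ge1/\eps^2$. Among OSEs of constant sparsity, therefore, nothing beats Count-Sketch.

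All these lower bounds exhibit a vector whose Euclidean norm is distorted by $\Pi$. They do not say that the norm cannot be recovered. Indeed, Kapralov et al.~\cite{KLM14} for graphs, and Munteanu and Omlor~\cite{MO24} for general matrices (building on~\cite{MRWZ20}), decode a leverage score sample from a linear sketch. Their sketches use heavy hitter structures with logarithmically many repetitions, so the column sparsity is not constant. Algorithms that read $A$ several times can spend constant time per nonzero entry~\cite{CCKW22,CDDR24}, but they are not sketches. This leaves the following question.

\begin{center}\it
Can a single sketch have both constant column sparsity and nearly $d/\eps^2$ rows?
\end{center}

\paragraph{Our contributions.} We show that it can, and we determine the number of rows up to a factor $O(\log\log d)$. Let $\omega>2$ be such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations.
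\begin{enumerate}[label=(\roman*)]
\item For all $n,d,\eps$ there is a decodable subspace embedding with
\[
s=8\qquad\text{and}\qquad m=O(\eps^{-2}d\log d)
\]
whose decoder takes $O(md^{\omega-1})$ operations (Corollary~\ref{cor:main}). It yields a turnstile algorithm with $O(1)$ worst-case update time and $O(\eps^{-2}d^2\log d)$ words of space, including the random bits. To our knowledge, the best previous bounds for constant sparsity and small $\eps$ were those of Count-Sketch, namely $O(d^2/\eps^2)$ rows and $O(d^3/\eps^2)$ words.
\item With $s=8$ and $m=O(d/\eps+d\log d)$, the same sketch gives a $(1+\eps)$-approximation for least squares regression (Corollary~\ref{cor:regression}). For $\eps\le1/\log d$ the space is $O(d^2/\eps)$ words, which matches the streaming lower bound of Clarkson and Woodruff~\cite{CW09}.
\item For $s\le\frac12\log\log d$, every decodable subspace embedding has
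\[
m=\Omega\left(5^{-s}\cdot\frac{d}{\eps^2}\cdot\frac{\log d}{\log\log d}\right)
\]
(Theorem~\ref{thm:lb}). Nothing else is assumed about the matrix or the decoder. For $s=1$ we prove $m=\Omega(d^2/\eps^2)$ (Theorem~\ref{thm:lb1}), which extends the constant-$\delta$ case of the theorem of Li and Liu to all decoders.
\end{enumerate}
We do not close the $\log\log d$ gap, and we do not know the least sparsity for which (i) holds. It lies between two and eight.

\subsection{Our Techniques}

Suppose that $A=U$ has orthonormal columns and rows $u_i$. The numbers $\ell_i=\|u_i\|_2^2$ are the leverage scores. As in~\cite{CW17}, call a row heavy if $\ell_i$ exceeds a threshold $\tau$. We take $\tau\approx\eps^2/\log d$ and $m\approx d/\tau$.

\subsubsection{Upper bound for $s=8$}

\paragraph{Undoing the collisions.} A sparse OSE needs many rows because heavy rows must not collide. We let them collide. Hash each row to three buckets, and assume for the moment that the indices of the heavy rows are known. These rows and their buckets form a forest, so the collisions can be undone from the leaves upwards, as in the set query algorithm of Price~\cite{Pri11}. The buckets without heavy rows, suitably rescaled, account for the light rows.

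Price bounds the error for a single vector, whereas we need a bound in operator norm. The trees have up to about $\log d$ vertices, and applying a matrix concentration inequality with the forest fixed loses several logarithms. We instead reveal the trees one at a time. The size of a tree and the noise in it have a joint exponential moment, and a matrix martingale argument then gives error $O(\sqrt{\tau\log d})$.

\paragraph{Finding the heavy rows.} After a preliminary Count-Sketch there are about $md$ rows, so a bucket holds about $d$ of them. We must therefore classify each row with error probability $O(1/d)$. Testing whether the buckets of a row have large norm would need about $\log d$ repetitions. We test instead whether \emph{two} of its buckets have a large inner product. The noise in a bucket has squared norm about $d/m$, but it is spread over $d$ dimensions, so two noise vectors have inner product only about $\sqrt d/m$. Chebyshev's inequality gives the error probability $O(1/d)$ without any repetition.

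\paragraph{Finding the inner product.} For a general $A$, this test needs a substitute for $(A^TA)^{-1}$, which is essentially what we set out to compute. It turns out that a substitute with the right Frobenius norm is enough. We show that the inverse Gram matrix of a plain sketch with three nonzeros per column is one. The proof uses the peeling analysis a second time, now with the true heavy rows, which the decoder need not know. Altogether a column has $3+2+3$ nonzero entries.

\subsubsection{Lower bounds for arbitrary decoders}

The hard instance has independent Gaussian rows of three different sizes. We show that no decoder succeeds if $\Pi$ has a kernel vector that is large on one of the largest rows and short relative to the sizes of the rows. To find such a vector, we approximate a column of $\Pi$ by an average of about $\log d/\log\log d$ columns that overlap it, and we show that for some largest row all these columns belong to rows of the middle size.

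Huang, Rudelson and Tikhomirov~\cite{HRT26} used this averaging idea to show that sparse matrices are not subspace injections; see also Beretta et al.~\cite{BBG26}. Both works measure the error in the Euclidean norm of the sketch, and both assume that few pairs of columns overlap in two or more positions. Against an arbitrary decoder only the row space of $\Pi$ matters, and we can assume nothing about overlaps. We handle this by showing that, after some columns are deleted or scaled down, the row space of any sparse matrix lies in a sum of nearly orthogonal subspaces, each of dimension at most $s$ and supported on few coordinates.

\section{Preliminaries}

Logarithms are natural and $L\triangleq\log(4d)$. The letter $C$ stands for positive absolute constants that may change from line to line. From now on $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, $A^+$ is the pseudoinverse and $A_{\ast,i}$ is the $i$-th column of $A$. Running times count exact arithmetic operations.

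An \emph{isometry} is a matrix $U$ with at most $d$ columns, which are orthonormal. We write its rows as column vectors $u_i$ and put $\ell_i\triangleq\|u_i\|^2\le1$. Then
\[
\sum_iu_iu_i^T=I,\qquad\sum_i\ell_i\le d,\qquad\sum_{i,j}\langle u_i,u_j\rangle^2\le d.
\]
A Count-Sketch matrix has independent columns, each a uniformly random signed basis vector.

\begin{fact}[\cite{MM13,NN13}]\label{fact:cs}
If $S$ is a Count-Sketch matrix with $N$ rows and $U$ is an isometry with $d'$ columns, then $\E\|(SU)^TSU-I\|_F^2\le2d'^2/N$. This remains true if the positions come from a universal hash function and the signs, independently, from a $4$-wise independent one.
\end{fact}

The first lemma is a form of the matrix Freedman inequality that tolerates rare large increments.

\begin{lemma}\label{lem:martingale}
On a finite filtered probability space, let $Z_t$ be adapted symmetric matrices of order at most $2d$, and let $\xi_t\ge0$ and $\chi_t\in\{0,1\}$ be adapted. Write $\E_{t-1}$ for the expectation given the past. Suppose that
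\[
\sum_t\E_{t-1}\big[\chi_te^{\xi_t}Z_t^2\big]\preceq vI\ \text{ always},\qquad\sum_t\E\big[(1-\chi_t)\|Z_t\|_F^2\big]\le v.
\]
Then $Z\triangleq\sum_t(Z_t-\E_{t-1}Z_t)$ satisfies $\E\|Zx\|^2\le2v$ for every fixed unit vector $x$. If moreover $\chi_t\|Z_t\|\le\rho\xi_t$ for all $t$, then $\E\|Z\|\le3\sqrt{vL}+\rho L$.
\end{lemma}
\begin{proof}
Martingale differences are orthogonal, so $\E\|Zx\|^2\le\sum_t\E\|Z_tx\|^2\le2v$. For the second claim, write $Z=Z'+Z''$, where $Z'$ and $Z''$ are the centered sums of $Z_t'\triangleq\chi_tZ_t$ and of $(1-\chi_t)Z_t$. By orthogonality, $\E\|Z''\|_F^2\le v$.

Let $|\theta|\le1/\rho$. The inequalities $\log y\le y-1$ and $e^y\le1+y+y^2e^{|y|}/2$ give
\[
\log\E_{t-1}e^{\theta Z_t'}\preceq\theta\,\E_{t-1}Z_t'+\frac{\theta^2}2\E_{t-1}\big[\chi_te^{\xi_t}Z_t^2\big].
\]
By Lieb's concavity theorem, $\E\tr\exp(\sum_t\theta Z_t'-\sum_t\log\E_{t-1}e^{\theta Z_t'})$ is at most the order of the matrices~\cite[Section~2]{Tro11}. Since $\tr\exp$ is monotone, $\E\tr e^{\theta Z'}\le2de^{\theta^2v/2}$. Using both signs of $\theta$ and Jensen's inequality, we get $\E\|Z'\|\le L/\theta+\theta v/2$ for $0<\theta\le1/\rho$. Take $\theta=\min\{1/\rho,\sqrt{L/v}\}$.
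\end{proof}

Both lower bounds use the following input.

\begin{definition}[Distribution $\cD_\eta$]
Let $d/n\le\eta\le1$. Put each $i\in[n]$ in a set $T_0$ with probability $d/n$ and in a set $T_1$ with probability $d/(\eta n)$, all independently. Let
\[
w_i\triangleq\one_{i\in T_0}+\eta\one_{i\in T_1}+d/n,\qquad\Sigma\triangleq\diag(w).
\]
Then $\cD_\eta$ is the distribution of $A=\Sigma^{1/2}X$, where $X\in\R^{n\times d}$ has independent $N(0,1)$ entries. We write $\|z\|_w\triangleq\|\Sigma^{-1/2}z\|$.
\end{definition}

Call $z\in\ker\Pi$ a \emph{witness} if $z_i=1$ for some $i\in T_0$ and $\|z\|_w\le1/(500\eps)$. The next lemma reduces a lower bound to finding witnesses.

\begin{lemma}\label{lem:witness}
Let $d$ be larger than an absolute constant and let $\eps\in(0,1)$. Suppose that every fixed $m\times n$ matrix of column sparsity at most $s$ has a witness with probability at least $0.99$ over $T_0,T_1$. Then there is no $(n,d,\eps,1/3)$-decodable subspace embedding with at most $m$ rows and column sparsity at most $s$.
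\end{lemma}
\begin{proof}
By adding zero rows and averaging, it suffices to show that a fixed $\Pi\in\R^{m\times n}$ and a deterministic decoder succeed on $A\sim\cD_\eta$ with probability less than $2/3$. The trace of $\Sigma$ has mean $3d$ and variance at most $2d$, and $\|\Sigma\|\le3$. Fix $\Sigma$ such that $\tr\Sigma\le4d$ and a witness $z$ exists. The unit vector $v\triangleq\Sigma^{-1/2}z/\|z\|_w$ satisfies
\[
\Pi\Sigma^{1/2}v=0,\qquad\|\Sigma v\|=\|\Sigma^{1/2}z\|/\|z\|_w\ge500\eps.
\]
Write $X=X_0+vg^T$ with $X_0=(I-vv^T)X$, so that $g\sim N(0,I_d)$ is independent of $X_0$. Let $A'$ be obtained from $A$ by replacing $g$ with an independent copy $g'$. Then $A$ and $A'$ have the same distribution and the same sketch. Expanding,
\[
A^TA-A'^TA'=ab^T+ba^T,\qquad a\triangleq X_0^T\Sigma v+\tfrac12(v^T\Sigma v)(g+g'),\qquad b\triangleq g-g'.
\]
The coordinates of $a$ are independent centered Gaussians of variance $\|(I-vv^T)\Sigma v\|^2+\frac12(v^T\Sigma v)^2\ge\frac12\|\Sigma v\|^2$. Also $\E\|A\|\le\sqrt{\tr\Sigma}+\sqrt{d\|\Sigma\|}\le4\sqrt d$ by Chevet's inequality. By Gaussian concentration, with probability $1-e^{-\Omega(d)}$ we have $\|a\|\ge250\eps\sqrt d$, $\|b\|\ge\sqrt d$ and $\|A\|,\|A'\|\le6\sqrt d$. If the common output were correct for both inputs, we would then get
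\[
250\eps d\le\|a\|\|b\|\le\|A^TA-A'^TA'\|\le3\eps(\|A\|^2+\|A'\|^2)\le216\eps d,
\]
which is false. So the success probability is at most $1/2+o(1)$ for this $\Sigma$, and at most $0.51+o(1)$ overall.
\end{proof}

\section{Upper Bound with Known Heavy Rows}\label{sec:known}

A \emph{triple sketch} is a matrix $\Phi\in\R^{3r\times N}$ obtained by stacking three independent Count-Sketch matrices with $r$ rows each, where $4$ divides $r$. We call its rows \emph{buckets}, the three groups of rows \emph{tables}, and the indices in $[N]$ \emph{items}. Let $c_0\triangleq10^{-6}$. In this section we assume that the decoder is given a set $H$ containing almost all heavy rows. The assumption is removed in Section~\ref{sec:remove}.

\begin{theorem}\label{thm:known}
Let $d/(c_0r)\le\tau\le1/L$. Fix an isometry $U$ with $N$ rows, a unit vector $x$, and a set $H\subseteq[N]$ such that
\begin{equation}\label{eqn:H}
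|H|\le c_0r,\qquad\sum_{i\notin H,\ \ell_i>\tau}\ell_i^2\le\tau.
\end{equation}
Let $\Phi$ be a triple sketch. There is a matrix $R$, depending only on $\Phi$ and $H$, such that with probability at least $0.99$ the matrix $G\triangleq(R\Phi U)^T(R\Phi U)$ satisfies
\[
\|G-I\|\le C\sqrt{\tau L},\qquad\|(G-I)x\|\le C\sqrt\tau,\qquad\text{and moreover}\qquad\tr\big[(R^TR)^4\big]\le Cr.
\]
Given $H$, the matrix $R$ can be applied to a vector in $O(r)$ operations.
\end{theorem}

\subsection{Peeling the heavy rows}

Consider the bipartite graph that joins each item of $H$ to its three buckets. A cycle through $p\ge2$ items is specified by the items and by the tables in which consecutive items meet. Consecutive tables differ, so the cycle is present with probability $r^{-p}$. The graph is therefore a forest except with probability $\sum_{p\ge2}(3c_0)^p<0.001$.

For each connected component $c$, let $k_c$ be its number of buckets, and call its first bucket the root. We define a matrix $\Lambda_c$ whose columns are indexed by the buckets of $c$. If $c$ is an isolated bucket, let $\Lambda_c=(1)$. Otherwise the rows are indexed by the items of $c$. If $c$ has a cycle, let $\Lambda_c=0$. If $c$ is a tree, every item has two child buckets, and we define, from the leaves upwards,
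\[
(\Lambda_cy)_i\triangleq\frac12\sum_{b\text{ child of }i}\Phi_{b,i}\Big(y_b-\sum_{i'\text{ child of }b}\Phi_{b,i'}(\Lambda_cy)_{i'}\Big).
\]
By induction, $\Lambda_c$ is then a left inverse of the submatrix of $\Phi$ on the buckets and items of $c$. Its column $b$ is supported on the items that are ancestors of $b$, where the absolute values are $1/2,1/4,\dots$, so the column has squared norm at most $1/3$.

Let $R$ be block diagonal, with block $\Lambda_c$ for each non-isolated component and block $\sqrt\alpha$ for each isolated bucket, where $\alpha$ is chosen so that
\begin{equation}\label{eqn:normalization}
\|R\|_F^2=r.
\end{equation}
The non-isolated components contribute at most $|H|$ to $\|R\|_F^2$, and at least $3r-3|H|$ buckets are isolated. Hence $\alpha\in(0,1)$, and all columns of $R$ and of every $\Lambda_c$ have norm at most $1$. The column norms are determined by the depths of the buckets, so both $\alpha$ and a product $Ry$ can be computed in $O(r)$ operations.

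The items outside $H$ act as noise. A \emph{ball} $j$ is a pair consisting of an item $i\notin H$ and a table. It has a bucket $h_j$ and a sign $\sigma_j$, and we write $u_j=u_i$ and $\ell_j=\ell_i$. We write $j\in c$ if $h_j$ is a bucket of $c$. Below, $i$ ranges over items and $j$ over balls. Let
\[
W_c\triangleq\sum_{j\in c}\sigma_j(\Lambda_c)_{\ast,h_j}u_j^T,\qquad
D_c\triangleq\sum_{j\in c}\|(\Lambda_c)_{\ast,h_j}\|^2u_ju_j^T,\qquad F_c\triangleq W_c^TW_c-D_c.
\]
Both $W_c$ and $F_c$ have mean zero over the signs of the balls. Let $U_c$ consist of the rows of $U$ indexed by the items of $c$. If the graph is a forest, the block of $R\Phi U$ for $c$ is $U_c+W_c$ when $c$ is non-isolated and $\sqrt\alpha W_c$ when $c$ is isolated. Thus
\begin{equation}\label{eqn:decomposition}
G-I=X+X^T+F+D,
\end{equation}
where
\[
X\triangleq\sum_{c\text{ non-isolated}}U_c^TW_c,\qquad F\triangleq\sum_{c\text{ non-isolated}}F_c+\alpha\sum_{c\text{ isolated}}F_c,
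\]
\[
D\triangleq\sum_j\|R_{\ast,h_j}\|^2u_ju_j^T-\sum_{i\notin H}u_iu_i^T.
\]
These three matrices are defined whether or not the graph is a forest, and we shall bound them without conditioning on that event.

\subsection{Revealing the components}

Partition the buckets into four classes, each with $r/4$ buckets from every table, and fix a class $\cB$. We go through the buckets of $\cB$ in order. If the current bucket has not been revealed yet, we reveal its component $c$, including the signs of its items, and then the positions and signs of the balls in $c$. Otherwise we do nothing. There are fewer than $r$ steps, and every component with root in $\cB$ is revealed exactly once.

At most $r/4+|H|\le r/2$ buckets of a table are ever revealed. All that the past says about the unrevealed items and balls is that they avoid the revealed buckets. So, given the past, their positions and signs are independent, the signs are uniform, and each position is uniform over at least $r/2$ buckets.

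Call a ball \emph{big} if $\ell_j>\tau$ and \emph{small} otherwise. We measure a component by
\[
\xi_c\triangleq k_c+\frac1\tau\sum_{j\in c\text{ small}}\ell_j,\qquad\Gamma_c\triangleq|\tr F_c|+2\sum_{j\in c\text{ big}}\ell_j,
\]
and call it \emph{regular} if $\Gamma_c\le\tau\xi_c$. Since $\|W_c\|_F^2+\tr D_c=2\tr D_c+\tr F_c\le2\tau\xi_c+\Gamma_c$, we have
\begin{equation}\label{eqn:regular}
\|W_c\|_F^2+\tr D_c\le\begin{cases}3\tau\xi_c&\text{if $c$ is regular,}\\ 3\Gamma_c\le3\Gamma_c^2/\tau&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:moments}
Condition on the past at a step that reveals a component $c$. Then the following hold, where conditioning on $c$ fixes its buckets, its items and their signs, but not its balls.
\begin{enumerate}[label=(\alph*)]
\item $\E e^{4k_c}\le C$, and $\E[e^{4k_c}\one_{i\in c}]\le C/r$ for every $i\in H$.
\item $\E[e^{2\xi_c}\mid c]\le e^{3k_c}$, and $\E[e^{2\xi_c}W_c^TW_c\mid c]=\E[e^{2\xi_c}D_c\mid c]\preceq(Ce^{4k_c}/r)I$.
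\item $\E[\Gamma_c^2\mid c]\le Ck_c^2\tau/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $c$ has $p$ items, then $k_c\le2p+1$. For $p\ge1$, these items and the current bucket carry a spanning tree, rooted at that bucket, in which each item is hashed to its parent or shares a bucket with it. A given tree on a given set of items has this property with probability at most $(6/r)^p$, as one sees by exposing the items from the root outwards. By Cayley's formula there are $(p+1)^{p-1}\le e^{p+1}(p-1)!$ trees. There are at most $|H|^p/p!$ sets of $p$ items, and at most $|H|^{p-1}/(p-1)!$ of them contain $i$. Hence
\[
\Pr[c\text{ has }p\text{ items}]\le e(6ec_0)^p,\qquad\Pr[c\text{ has }p\text{ items and }i\in c]\le\frac{6e^2}r(6ec_0)^{p-1}.
\]
Multiply by $e^{8p+4}$ and sum over $p$, using $6e^9c_0<1/2$.

(b) Given $c$, the balls lie in $c$ independently, each with probability at most $q\triangleq2k_c/r$. Since $e^{2y}\le1+7y$ on $[0,1]$ and $\sum_j\ell_j\le3d$,
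\[
\E[e^{2\xi_c}\mid c]\le e^{2k_c}\prod_{j\text{ small}}(1+7q\ell_j/\tau)\le\exp\Big(2k_c+\frac{42k_cd}{r\tau}\Big)\le e^{3k_c}.
\]
The same product gives $\E[e^{2\xi_c}\one_{j\in c}\mid c]\le e^2qe^{3k_c}$ for every ball $j$. The bound for $D_c$ follows from $D_c\preceq\sum_{j\in c}u_ju_j^T$ and $\sum_ju_ju_j^T\preceq3I$. The equality holds because $\xi_c$ does not depend on the signs of the balls.

(c) We have $\tr F_c=\sum_{j\ne j'\in c}\sigma_j\sigma_{j'}(\Lambda_c^T\Lambda_c)_{h_j,h_{j'}}\langle u_j,u_{j'}\rangle$, and the entries of $\Lambda_c^T\Lambda_c$ lie in $[-1,1]$. Therefore $\E[(\tr F_c)^2\mid c]\le2q^2\sum_{j,j'}\langle u_j,u_{j'}\rangle^2\le18q^2d$. By~\eqref{eqn:H}, the big balls satisfy $\sum\ell_j^2\le3\tau$ and hence $\sum\ell_j\le3$. So $\sum_{j\in c\text{ big}}\ell_j$ has second moment at most $3q\tau+9q^2$. Finally, $q^2d\le4k_c^2\tau/r$.
\end{proof}

\subsection{Putting everything together}

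\begin{proof}[Proof of Theorem~\ref{thm:known}]
We show that each of the matrices $Z=D,\ F,\ X+X^T$ satisfies
\begin{equation}\label{eqn:goal}
\E\|Z\|\le C\sqrt{\tau L},\qquad\E\|Zx\|^2\le C\tau.
\end{equation}
We use repeatedly that $d/r\le\tau$ and $\tau L\le\sqrt{\tau L}$.

\emph{The term $D$.} Condition on the columns of $\Phi$ in $H$, which determine $R$. The matrices $Z_j=\|R_{\ast,h_j}\|^2u_ju_j^T$ are independent. By~\eqref{eqn:normalization}, the means of the three matrices belonging to an item $i$ add up to $u_iu_i^T$, so $D=\sum_j(Z_j-\E Z_j)$. Lemma~\ref{lem:martingale} applies with $\xi_j=1$, $\chi_j=\one_{j\text{ small}}$, $\rho=\tau$ and $v=9\tau$, and gives~\eqref{eqn:goal}.

\medskip
The other terms are sums over components. By the triangle inequality it suffices to treat the components with root in one class $\cB$. In each application of Lemma~\ref{lem:martingale} below, $Z_t$ is the summand of the component $c$ revealed at step $t$, $\xi_t=\xi_c$, and $\chi_t$ indicates that $c$ is regular. We put $Z_t=0$ if nothing is revealed or if $c$ does not occur in the sum. We bound the contribution of a single step to $v$ and multiply by $r$.

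\medskip
\emph{The term $F$.} Since $\alpha\le1$, we may bound the two sums defining $F$ separately, with $Z_t=F_c$. These increments have conditional mean zero, and $\|F_c\|_F\le\|W_c\|_F^2+\tr D_c$. If $c$ is regular, then~\eqref{eqn:regular} gives $\|F_c\|\le3\tau\xi_c$ and
\[
e^{\xi_c}F_c^2\preceq2e^{\xi_c}\big((W_c^TW_c)^2+D_c^2\big)\preceq6\tau e^{2\xi_c}(W_c^TW_c+D_c).
\]
By Lemma~\ref{lem:moments}(a),(b), the right side has conditional mean at most $(C\tau/r)I$. If $c$ is not regular, then $\|F_c\|_F^2\le9\Gamma_c^2$, and $\E\Gamma_c^2\le C\tau/r$ by Lemma~\ref{lem:moments}(a),(c). So we may take $\rho=3\tau$ and $v=C\tau$, and~\eqref{eqn:goal} follows.

\medskip
\emph{The variance of $X$.} For a fixed $J\subseteq H$, let $U_{c,J}$ be $U_c$ with the rows outside $J$ set to zero. Let $X_J\triangleq\sum_cU_{c,J}^TW_c$, summed over the non-isolated components, and let $a_c\triangleq\|U_{c,J}\|_F^2$. By Lemma~\ref{lem:moments}(a), $\E_{t-1}[a_ce^{4k_c}]\le Cd/r\le C\tau$. Take
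\[
Z_t=\begin{pmatrix}0&U_{c,J}^TW_c\\ W_c^TU_{c,J}&0\end{pmatrix},
\]
which has conditional mean zero. If $c$ is regular, the two diagonal blocks of $e^{\xi_c}Z_t^2$ are at most
\[
3\tau e^{2\xi_c}\sum_{i\in c}u_iu_i^T\qquad\text{and}\qquad a_ce^{2\xi_c}W_c^TW_c,
\]
and the other blocks vanish. By Lemma~\ref{lem:moments}(a),(b), both matrices have conditional mean at most $(C\tau/r)I$. If $c$ is not regular, then $\|Z_t\|_F^2\le6a_c\Gamma_c^2/\tau$. By Lemma~\ref{lem:moments}(c), the right side has mean at most $C\,\E[a_ck_c^2]/r\le C\tau/r$. So we may take $v=C\tau$ for every $J$. The case $J=H$ gives $\E\|Xx\|^2+\E\|X^Tx\|^2\le C\tau$.

\medskip
\emph{The norm of $X$.} Write $X=X_J+X_{J'}$, where $J=\{i\in H:\ell_i\le1/L\}$ and $J'=H\setminus J$. A tree has fewer items than buckets, so for this $J$ and a regular tree $c$ we have $a_c\le\xi_c/L$ and $\|Z_t\|\le\xi_c\sqrt{3\tau/L}$. Components with cycles contribute zero. Lemma~\ref{lem:martingale} with $\rho=\sqrt{3\tau/L}$ gives $\E\|X_J\|\le C\sqrt{\tau L}$.

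For $J'$ we use that $|J'|\le dL\le r\tau L$. The matrix obtained by stacking the $U_{c,J'}$ has norm at most $1$, so
\[
\|X_{J'}\|^2\le\Big\|\sum_{c:\ c\cap J'\ne\emptyset}W_c^TW_c\Big\|.
\]
Now take $Z_t=\one_{c\cap J'\ne\emptyset}W_c^TW_c$. Bounding the indicator by $\sum_{i\in J'}\one_{i\in c}$ and applying Lemma~\ref{lem:moments}, we get
\[
\E_{t-1}[e^{2\xi_c}Z_t]\preceq\frac{C|J'|}{r^2}I\preceq\frac{C\tau L}rI,\qquad\E[\one_{c\cap J'\ne\emptyset}\Gamma_c^2]\le\frac{C\tau^2L}r.
\]
In particular $\|\sum_t\E_{t-1}Z_t\|\le C\tau L$. By~\eqref{eqn:regular}, $e^{\xi_c}Z_t^2\preceq3\tau e^{2\xi_c}Z_t$ if $c$ is regular, and $\|Z_t\|_F\le3\Gamma_c$ otherwise. So Lemma~\ref{lem:martingale} applies with $\rho=3\tau$ and $v=C\tau^2L$, and $\E\|X_{J'}\|^2\le C\tau L$. This completes the proof of~\eqref{eqn:goal}.

\medskip
Finally, the block of $R$ for $c$ has squared Frobenius norm at most $k_c$. Hence $\E\tr[(R^TR)^4]\le\E\sum_ck_c^4\le Cr$ by Lemma~\ref{lem:moments}(a). The theorem follows from Markov's inequality, since~\eqref{eqn:decomposition} holds with probability at least $0.999$.
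\end{proof}

\section{Removing the Assumption on Heavy Rows}\label{sec:remove}

Let $0<\tau\le c_1/L$, where $c_1$ is a small absolute constant. Let $r$ be the least multiple of $4d$ that is at least $Kd/\tau$, where $K\ge1/c_0$ is a large absolute constant, and let $N\triangleq rd$. The constants denoted by $C$ do not depend on $K$. Our sketching matrix is
\begin{equation}\label{eqn:Pi}
\Pi\triangleq\begin{pmatrix}\Phi_0\\ \Psi\\ \Psi'\\ \Phi\end{pmatrix}S\in\R^{8r\times n},
\end{equation}
where $S$, $\Phi_0$, the pair $(\Psi,\Psi')$ and $\Phi$ are independent. Here $S$ is a Count-Sketch matrix with $N$ rows, and $\Phi_0,\Phi$ are triple sketches. To define $\Psi,\Psi'\in\R^{r\times N}$, divide $[r]$ into consecutive blocks of size $d$. Independently for each $i\in[N]$, choose a uniformly random block, and let $\Psi_{\ast,i}$ and $\Psi'_{\ast,i}$ be independent uniformly random signed basis vectors supported in that block. The blocks serve only to speed up the decoder. Every column of $\Pi$ has eight nonzero entries, each equal to $\pm1$.

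\begin{algorithm}[ht]
\caption{Decoding the sketch}\label{alg:decode}
\KwIn{$Y_0=\Phi_0SA$, $Y_1=\Psi SA$, $Y_2=\Psi'SA$, $Y_3=\Phi SA$}
$\widetilde M\gets3(Y_0^TY_0)^+$\;
compute the $r/d$ diagonal $d\times d$ blocks of $Y_1\widetilde MY_2^T$\;
for all $i\in[N]$, read off $\hat\mu_i\gets(\Psi_{\ast,i})^TY_1\widetilde MY_2^T\Psi'_{\ast,i}$\;
$H\gets\{i\in[N]:\hat\mu_i\ge\tau/4\}$, and report failure if $|H|>c_0r$\;
output $RY_3$, where $R$ is the matrix of Theorem~\ref{thm:known} for $\Phi$ and $H$\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
Fix $A\in\R^{n\times d}$, an isometry $U_0$ with the same column space, and a unit vector $x$. Algorithm~\ref{alg:decode} takes $O(rd^{\omega-1})$ operations. With probability at least $9/10$ it outputs $R\Phi SA$, where $G_0\triangleq(R\Phi SU_0)^T(R\Phi SU_0)$ satisfies
\[
\|G_0-I\|\le C\sqrt{\tau L},\qquad\|(G_0-I)x\|\le C\sqrt\tau.
\]
\end{theorem}

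In the next two lemmata $U$ is a fixed isometry with $N$ rows.

\subsection{Finding a rough inner product}

\begin{lemma}\label{lem:metric}
Let $Y=\Phi_0U$. With probability at least $0.97$, the matrix $Y$ has full column rank, and $M\triangleq3(Y^TY)^{-1}$ and $\mu_i\triangleq u_i^TMu_i$ satisfy
\[
\|M\|_F^2\le Cd,\qquad\sum_{i:\ \mu_i<\ell_i/2}\ell_i^2\le\frac{Cd}r.
\]
\end{lemma}
\begin{proof}
The set $\{i:\ell_i>\tau\}$ satisfies~\eqref{eqn:H}. Apply Theorem~\ref{thm:known} to this set and $\Phi_0$, and call the resulting matrix $R_0$. If $c_1$ is small enough, then with probability at least $0.99$ all singular values of $R_0Y$ are at least $1/\sqrt2$ and $\tr[(R_0^TR_0)^4]\le Cr$. In this case $Y$ has full column rank and $Y^+=(R_0Y)^+R_0(YY^+)$. So each singular value of $Y^+$ is at most $\sqrt2$ times the corresponding singular value of $R_0$. As $M=3Y^+(Y^+)^T$, we obtain $\tr M^4\le Cr$.

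Let $P\triangleq Y^TY/3$, an average of three Count-Sketch Gram matrices. By Fact~\ref{fact:cs}, $\|P-I\|_F^2\le200d^2/r$ with probability at least $0.99$. Then $M=P^{-1}$ has at most $800d^2/r$ eigenvalues above $2$. Applying the Cauchy--Schwarz inequality to these eigenvalues gives
\[
\|M\|_F^2\le4d+\sqrt{(800d^2/r)\tr M^4}\le Cd.
\]

Finally, $\ell_i^2\le(u_i^TMu_i)(u_i^TPu_i)$, so $\mu_i<\ell_i/2$ implies $u_i^TPu_i>2\ell_i$. By Fact~\ref{fact:cs} with $d'=1$, the latter event has probability at most $2/r$. The sum of $\ell_i^2$ over the indices for which it occurs has mean at most $2d/r$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Finding the heavy rows}

\begin{lemma}\label{lem:identify}
Fix a positive definite $M$ satisfying the two bounds of Lemma~\ref{lem:metric}, and let
\[
\hat\mu_i\triangleq(\Psi_{\ast,i})^T(\Psi U)M(\Psi'U)^T\Psi'_{\ast,i}.
\]
If $K$ is large enough, then $H=\{i:\hat\mu_i\ge\tau/4\}$ satisfies~\eqref{eqn:H} with probability at least $0.98$.
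\end{lemma}
\begin{proof}
Fix $i$. For $j\in[N]$ let $\psi_j=\langle\Psi_{\ast,i},\Psi_{\ast,j}\rangle$ and $\psi_j'=\langle\Psi'_{\ast,i},\Psi'_{\ast,j}\rangle$. Then
\[
\hat\mu_i-\mu_i=\sum_{j\ne j'}\psi_j\psi'_{j'}\,u_j^TMu_{j'}+\sum_{j\ne i}\psi_j\psi'_j\,\mu_j.
\]
Owing to the random signs, the products $\psi_j\psi'_{j'}$ in the first sum are orthogonal. The second moment of such a product is $1/r$ if $i\in\{j,j'\}$ and $1/r^2$ otherwise. So the first sum has second moment at most
\[
V_i\triangleq\frac{2\|Mu_i\|^2}r+\frac{\|M\|_F^2}{r^2}.
\]
In the second sum, $\E|\psi_j\psi'_j|=1/(rd)$ and $\sum_j\mu_j=\tr M\le\sqrt d\|M\|_F\le Cd$. Hence, for every $t>0$,
\begin{equation}\label{eqn:estimate}
\Pr\big[|\hat\mu_i-\mu_i|\ge t\big]\le\frac{4V_i}{t^2}+\frac C{rt}.
\end{equation}
Note that $\sum_i\|Mu_i\|^2=\|M\|_F^2\le Cd$.

At most $8\tr M/\tau$ indices have $\mu_i\ge\tau/8$. For the others we apply~\eqref{eqn:estimate} with $t=\tau/8$. Since $N=rd$, we have $\sum_iV_i\le Cd^2/r$, and so
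\[
\E|H|\le\frac{Cd}\tau+\frac{Cd^2}{r\tau^2}+\frac{CN}{r\tau}\le\frac{Cd}\tau\le\frac{Cr}K.
\]

Next, if $\ell_i>\tau$, $\mu_i\ge\ell_i/2$ and $i\notin H$, then $|\hat\mu_i-\mu_i|\ge\ell_i/4$. At most $d/\tau\le r$ indices have $\ell_i>\tau$. By~\eqref{eqn:estimate}, the sum of $\ell_i^2$ over the indices with these three properties has mean at most
\[
C\sum_{i:\ \ell_i>\tau}\Big(V_i+\frac{\ell_i}r\Big)\le\frac{Cd}r\le\frac{C\tau}K.
\]
The indices with $\mu_i<\ell_i/2$ add at most $C\tau/K$ by assumption. For large $K$, Markov's inequality gives both parts of~\eqref{eqn:H}.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $T\triangleq((SU_0)^TSU_0)^{1/2}$. By Fact~\ref{fact:cs}, $\E\|T^2-I\|_F^2\le2d/r\le2\tau/K$, so $\|T^2-I\|\le\sqrt\tau\le1/2$ with probability at least $0.99$. Fix such an $S$. Then $U\triangleq SU_0T^{-1}$ is an isometry, and $SA=UV$ for a matrix $V$ of full row rank.

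Next fix $\Phi_0$ such that the conclusion of Lemma~\ref{lem:metric} holds. We have $\widetilde M=(V^TM^{-1}V)^+=V^+M(V^+)^T$, and hence $V\widetilde MV^T=M$. So the numbers $\hat\mu_i$ computed by the algorithm are those of Lemma~\ref{lem:identify}, and $H$ satisfies~\eqref{eqn:H} with probability at least $0.98$. Since $H$ does not depend on $\Phi$, we may apply Theorem~\ref{thm:known} to $U$, $H$ and the unit vector $Tx/\|Tx\|$. Both claimed bounds follow from
\[
G_0-I=T(G-I)T+(T^2-I).
\]
The failure probabilities add up to at most $0.07$.

The first two lines of the algorithm take $O(r/d)$ products of $d\times d$ matrices and one pseudoinverse, which costs $O(d^\omega)$ operations through a rank factorization~\cite{IMH82}. The other lines take $O(rd)$ operations.
\end{proof}

Taking $\tau$ to be a small constant times $\eps^2/L$ gives our main result.

\begin{corollary}\label{cor:main}
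For all $n\ge1$, $d\ge2$ and $\eps\in(0,1)$, there is an $(n,d,\eps,1/10)$-decodable subspace embedding with column sparsity $8$ and $m=O(\eps^{-2}d\log d)$ rows. Computing the sketch takes $O(\nnz(A)+md)$ operations, where $\nnz(A)$ is the number of nonzero entries of $A$, and decoding takes $O(md^{\omega-1})$ operations.
\end{corollary}

The bound for a single vector has no logarithmic factor. With the argument of Sarl\'os~\cite{Sar06} it gives the following.

\begin{corollary}\label{cor:regression}
For all $n\ge1$, $d\ge2$ and $\eps\in(0,1)$, there is a random $\Pi$ with column sparsity $8$ and $m=O(d/\eps+d\log d)$ rows with the following property. For all fixed $A\in\R^{n\times d}$ and $b\in\R^n$, one can compute from $\Pi$, $\Pi A$ and $\Pi b$, in $O(md^{\omega-1})$ operations, a vector $\hat x$ such that $\|A\hat x-b\|\le(1+\eps)\min_x\|Ax-b\|$ with probability at least $9/10$.
\end{corollary}
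\begin{proof}
Apply Theorem~\ref{thm:upper} to the matrix $(A\ \ b)$, with $d+1$ in place of $d$ and with $\tau$ a small constant times $\min\{\eps,1/L\}$. Let $\hat x$ minimize $\|R\Phi S(Ax-b)\|$. Let $x^*$ be optimal and $z=b-Ax^*$. If $z=0$, then $G_0\succ0$ gives $A\hat x=b$. Otherwise take $U_0=(U_A\ \ z/\|z\|)$, where $U_A$ is an orthonormal basis for the columns of $A$, and take the last basis vector as the unit vector in the theorem. Write $A(\hat x-x^*)=U_Ay$. In the corresponding block form of $G_0$, the normal equations read $(G_0)_{11}y=\|z\|(G_0)_{12}$. Since $(G_0)_{11}\succeq I/2$ and $\|(G_0)_{12}\|\le C\sqrt\tau$, we get $\|A\hat x-b\|^2=\|z\|^2+\|y\|^2\le(1+C\tau)\|z\|^2$.
\end{proof}

\begin{remark}
The matrix $S$ enters only through Fact~\ref{fact:cs}, so it can be stored in $O(1)$ words and evaluated in $O(1)$ time. The other matrices in~\eqref{eqn:Pi} can be stored explicitly in $O(N)=O(md)$ words, which is the size of the sketch. An update to an entry of $A$ changes eight counters. Both corollaries therefore give turnstile algorithms with $O(md)$ words of space and, after initialization, $O(1)$ worst-case update time. The failure probability $1/10$ can be replaced by any fixed $\delta>0$, with the same sparsity, by decreasing $c_0$ and adjusting the constants in Markov's inequality.
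\end{remark}

\section{Lower Bound for $s=1$}

With one nonzero entry per column, decoding does not help.

\begin{theorem}\label{thm:lb1}
Let $d$ be larger than an absolute constant, $\eps\le10^{-4}$ and $n\ge d^2/\eps^2$. Every $(n,d,\eps,1/3)$-decodable subspace embedding with column sparsity $1$ has $\Omega(d^2/\eps^2)$ rows.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:witness} with $\eta=10^6\eps^2$ and $m=\lfloor d^2/(2000\eta)\rfloor$, so that $d/\eta\le m\le n/8$. Fix $\Pi\in\R^{m\times n}$. Assign each column to the row containing its nonzero entry, and assign zero columns to the first row. In each row, sort the columns by the absolute value of their entry and cut them into runs of length $2b$, where $b=\lfloor n/(4m)\rfloor\ge n/(8m)$. At most $n/2$ columns are left over, so there are at least $m$ runs.

For each run, independently, the probability that its lower half meets $T_0$ and its upper half meets $T_1$ is at least $\frac d{16m}\cdot\frac d{16\eta m}$. So with probability at least $1-\exp(-d^2/(256\eta m))\ge0.99$, there are distinct $i\in T_0$ and $j\in T_1$ such that $\Pi_{\ast,i}=t\,\Pi_{\ast,j}$ with $|t|\le1$. The vector $z=e_i-te_j$ is a witness, since $\|z\|_w^2\le1+1/\eta\le(500\eps)^{-2}$.
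\end{proof}

\section{Lower Bound for $s\le\frac12\log\log d$}

\begin{theorem}\label{thm:lb}
There are absolute constants $c,d_0>0$ such that the following holds. Let $d\ge d_0$, $\eps\le10^{-4}$, $n\ge d^2/\eps^2$ and $1\le s\le\frac12\log\log d$. Every $(n,d,\eps,1/3)$-decodable subspace embedding with column sparsity at most $s$ has at least
\[
c\,5^{-s}\cdot\frac d{\eps^2}\cdot\frac{\log d}{\log\log d}
\]
rows. In particular, $O(d/\eps^2)$ rows require column sparsity $\Omega(\log\log d)$.
\end{theorem}

Throughout the section, $\Pi\in\R^{m\times n}$ is a fixed matrix of column sparsity at most $s$ with $m\le n$, and $\kappa$ is a positive integer to be chosen later.

\subsection{Regularizing the matrix}

A \emph{cell system} on $\Omega\subseteq[n]$ is an indexed family of \emph{cells} $(I_\gamma,S_\gamma)$, with $I_\gamma\subseteq\Omega$, $S_\gamma\subseteq[m]$ and $1\le|S_\gamma|\le s$, such that for every $j\in\Omega$ the sets $S_\gamma$ with $j\in I_\gamma$ partition the support of $\Pi_{\ast,j}$. In particular, each index lies in at most $s$ cells. We first find a system in which different cells have few indices in common.

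\begin{lemma}\label{lem:cells}
There are a set $\Omega$ with $|\Omega|\ge n/2$, a number $\bar m$ with $m\le\bar m\le(4s^2\kappa)^{4^s}m$, and a cell system on $\Omega$ with at most $\bar m$ cells, such that
\[
|I_\gamma|\le\frac{2n}m\quad\text{for all }\gamma,\qquad|I_\gamma\cap I_{\gamma'}|\le\frac{nm}{\kappa\bar m^2}\quad\text{for all }\gamma\ne\gamma'.
\]
\end{lemma}
\begin{proof}
Cut the support of each row $a$ into as few sets $I$ of size at most $\lceil n/m\rceil$ as possible. The pairs $(I,\{a\})$ form a cell system on $[n]$ with at most $m_0\triangleq2sm$ cells. To \emph{merge} two cells $(I,S)$ and $(I',S')$ with $J=I\cap I'\ne\emptyset$, remove $J$ from both and add the cell $(J,S\cup S')$. We say that the merge touches the indices in $J$. The result is again a cell system with cells of size at most $2n/m$. The quantity $\sum_\gamma|I_\gamma|$, which is at most $sn$ initially, drops by $|J|$.

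We proceed in rounds $t=0,1,\dots$. Round $t$ starts with at most $m_t$ cells, and it merges pairs that share more than $nm/(\kappa m_t^2)$ indices until there are none. It makes at most $s\kappa m_t^2/m$ merges, so we may take $m_{t+1}\triangleq2s\kappa m_t^2/m$. By induction, $2s\kappa m_t/m=(4s^2\kappa)^{2^t}$.

Fewer than $2s$ rounds can touch more than $n/2$ indices, so some round $t<2s$ touches at most $n/2$. Let $\Omega$ be the set of indices that it does not touch, and let $\bar m=m_t$. Take the system at the start of this round and restrict it to $\Omega$. Each restricted cell is contained in what remains of that cell at the end of the round, which gives the bound on the intersections.
\end{proof}

Fix this cell system, and let $\lambda\triangleq4s\bar m/n$. The entries of $\Pi$ may have very different sizes, so we next scale some columns down. The lemma is a simultaneous version, for all cells, of the reweighting that Cohen et al.~\cite{CLM15} use to reduce leverage scores.

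\begin{lemma}\label{lem:flat}
There is $\beta\in[0,1]^n$, vanishing outside $\Omega$ and with at least $n/4$ coordinates equal to $1$, with the following property. Let $\Pi'=\Pi\diag(\beta)$. Let $E_\gamma$ be the orthogonal projection of $\R^n$ onto the span of the rows of $\Pi'$ indexed by $S_\gamma$, with their entries outside $I_\gamma$ set to zero. Then all diagonal entries of all $E_\gamma$ are at most $\lambda$.
\end{lemma}
\begin{proof}
For $j\in I_\gamma$ let $\pi_{\gamma,j}$ be the restriction of $\Pi_{\ast,j}$ to $S_\gamma$. For $\zeta>0$ and $t\in(-\infty,0]^\Omega$, put
\[
B_\gamma\triangleq\zeta I+\sum_{j\in I_\gamma}e^{t_j}\pi_{\gamma,j}\pi_{\gamma,j}^T,\qquad f(t)\triangleq\sum_\gamma\log\det B_\gamma-\lambda\sum_{j\in\Omega}t_j.
\]
The first sum in $f$ is bounded below, so $f$ attains its minimum. At a minimizer $\partial f/\partial t_j\le0$, that is,
\[
\sum_{\gamma:\ j\in I_\gamma}e^{t_j}\pi_{\gamma,j}^TB_\gamma^{-1}\pi_{\gamma,j}\le\lambda,
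\]
with equality if $t_j<0$. The sum of the left side over $j$ is at most $\sum_\gamma|S_\gamma|\le s\bar m$. So at most $s\bar m/\lambda=n/4$ coordinates of $t$ are negative. Moreover, $e^{t_j}\pi_{\gamma,j}\pi_{\gamma,j}^T\preceq\lambda B_\gamma$ for all $j\in I_\gamma$.

Let $\zeta\to0$ along a sequence on which the set $\{j:t_j=0\}$ is constant and each $e^{t_j/2}$ converges to some $\beta_j$. In the limit, $\beta_j^2\pi_{\gamma,j}\pi_{\gamma,j}^T\preceq\lambda\sum_{j'\in I_\gamma}\beta_{j'}^2\pi_{\gamma,j'}\pi_{\gamma,j'}^T$. This says that $y_j^2\le\lambda\|y\|^2$ for every $y$ in the range of $E_\gamma$, so $(E_\gamma)_{j,j}\le\lambda$.
\end{proof}

Let $P$ be the orthogonal projection onto the row space of $\Pi'$, and let $Q\triangleq\sum_\gamma E_\gamma$. The two lemmata imply that $Q$ acts on the row space almost as the identity.

\begin{lemma}\label{lem:local}
It holds that $\|P(I-Q)\|_F^2\le16s^4m/\kappa$ and $\|Q\|_F^2\le s^2\bar m$.
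\end{lemma}
\begin{proof}
Row $a$ of $\Pi'$ is the sum of its restrictions to the sets $I_\gamma$ with $a\in S_\gamma$. So the row space lies in the range of $Q$. If $P'$ is the orthogonal projection onto that range, then $P(I-Q)=P(P'-Q)$. Since $\rank Q\le\sum_\gamma\rank E_\gamma=\tr Q$,
\[
\|P'-Q\|_F^2=\rank Q-2\tr Q+\tr Q^2\le\tr Q^2-\tr Q=\sum_{\gamma\ne\gamma'}\tr(E_\gamma E_{\gamma'}).
\]
The entries of $E_\gamma$ are at most $\lambda$ in absolute value and vanish outside $I_\gamma\times I_\gamma$. Also $\sum_{\gamma\ne\gamma'}|I_\gamma\cap I_{\gamma'}|\le s^2n$. So the last sum is at most
\[
\lambda^2\sum_{\gamma\ne\gamma'}|I_\gamma\cap I_{\gamma'}|^2\le\lambda^2\cdot\frac{nm}{\kappa\bar m^2}\cdot s^2n=\frac{16s^4m}\kappa.
\]
For the second bound, $\tr Q\le s\bar m$, and $Q\preceq sI$ because each index lies in at most $s$ cells.
\end{proof}

\subsection{Approximating a column by its neighbors}

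We now replace $Qe_i$ by a sparse random vector. Discard the cells with $E_\gamma=0$. For the others, define a probability distribution on $I_\gamma$ by $q_\gamma(j)\triangleq(E_\gamma)_{j,j}/\tr E_\gamma$. Note that $q_\gamma(j)\le\lambda$. Given $i\in[n]$, draw independent samples $j_{\gamma,1},\dots,j_{\gamma,\kappa}\sim q_\gamma$ for each cell containing $i$, and let
\[
x^{(i)}\triangleq\frac1\kappa\sum_{\gamma:\ i\in I_\gamma}\sum_{t=1}^\kappa\frac{(E_\gamma)_{j_{\gamma,t},\,i}}{q_\gamma(j_{\gamma,t})}\,e_{j_{\gamma,t}}.
\]
Then $\E x^{(i)}=Qe_i$. Let $\phi\triangleq304s^4/\kappa$. Call $i$ \emph{good} if $\beta_i=1$ and, with probability at least $1/2$,
\begin{equation}\label{eqn:good}
\|x^{(i)}\|^2+\frac nm\|P(e_i-x^{(i)})\|^2\le\phi.
\end{equation}

\begin{lemma}\label{lem:good}
If $n\ge\kappa\bar m$, then at least $n/8$ indices are good.
\end{lemma}
\begin{proof}
Since $E_\gamma$ is a projection of rank at most $s$, we have $\sum_i(E_\gamma)_{j,i}^2=(E_\gamma)_{j,j}\le s\,q_\gamma(j)$. So for every matrix $B$, independence of the samples gives
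\[
\sum_i\E\|B(x^{(i)}-Qe_i)\|^2\le\frac1\kappa\sum_\gamma\sum_{j:\ q_\gamma(j)>0}\sum_i\frac{(E_\gamma)_{j,i}^2}{q_\gamma(j)}\|Be_j\|^2\le\frac{s^2}\kappa\|B\|_F^2.
\]
Apply this with $B=I$ and with $B=P$, where $\|P\|_F^2\le m$, and add the squared norms of the means, which are bounded in Lemma~\ref{lem:local}. The expectation of the left side of~\eqref{eqn:good}, summed over $i$, is at most
\[
s^2\bar m+\frac{s^2n}\kappa+\frac nm\cdot\frac{16s^4m+s^2m}\kappa\le\frac{19s^4n}\kappa=\frac n8\cdot\frac\phi2.
\]
So at most $n/8$ indices have expectation above $\phi/2$. By Markov's inequality, all other indices with $\beta_i=1$ are good.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For a small absolute constant $c'>0$, set
\[
\kappa\triangleq\left\lfloor\frac{\log d}{8s4^s\log\log d}\right\rfloor,\qquad m\triangleq\left\lfloor\frac{c'\kappa d}{s^4\eps^2}\right\rfloor,\qquad\eta\triangleq\frac dm.
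\]
Since $s^54^s=O(5^s)$, it suffices by Lemma~\ref{lem:witness} to show that $\Pi$ has a witness with probability $1-o(1)$ as $d\to\infty$. All estimates below are uniform in $\Pi$, $s$, $\eps$ and $n$. We have $4^s\le(\log d)^{0.7}$, so $\kappa/s^4\to\infty$. For large $d$ it follows that $\phi\le1/16$ and $m\ge d$. Also $4s^2\kappa\le\log d$, so $\bar m/m\le(\log d)^{4^s}=d^{o(1)}$. Hence $\kappa\bar m\le d^{1+o(1)}/\eps^2\le n$, and Lemma~\ref{lem:good} applies.

\medskip
\emph{From samples to a witness.} Suppose that $i\in T_0$ is good, and that some outcome $x$ of $x^{(i)}$ satisfies~\eqref{eqn:good} and is supported in $T_1$. Let $y=P(e_i-x)$. Then $e_i-x-y\in\ker\Pi'$, so $z\triangleq\diag(\beta)(e_i-x-y)\in\ker\Pi$. We have $z_i\ge1-\|x\|-\|y\|\ge1/2$. The weights $w_j$ are at least $1$ on $T_0$, at least $d/m$ on $T_1$ and at least $d/n$ everywhere, so
\[
\|z\|_w\le1+\sqrt{m/d}\,\|x\|+\sqrt{n/d}\,\|y\|\le1+2\sqrt{\phi m/d}\le1+\frac{2\sqrt{304c'}}\eps\le\frac1{1000\eps}
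\]
if $c'$ is small enough. Thus $z/z_i$ is a witness. It remains to show that such $i$ and $x$ exist.

\medskip
\emph{Choosing the candidates.} Let $k=\lceil d^{1/3}\rceil$. The number of good indices in $T_0$ is binomial with mean at least $d/8$, so it is at least $k$ with probability $1-o(1)$. In that case choose $k$ of them uniformly at random, and call them the candidates. They form a uniformly random $k$-subset of the good indices. An index shares a cell with at most $2sn/m$ others, so the probability that two candidates share a cell is $O(sk^2/m)=o(1)$. Fix $T_0$ and candidates that share no cell.

\medskip
\emph{Placing the samples in $T_1$.} Let $\theta\triangleq m/(4s^2\kappa\bar m)\le1$. For every candidate $i$, every cell $\gamma$ containing $i$ and every $t\in[\kappa]$, take an independent Poisson process on $[n]$ with intensity $\theta q_\gamma$. Each cell is used by at most one candidate, so the total intensity at any index is at most $s\kappa\theta\lambda=m/n$. The indices therefore receive a point independently, each with probability at most $m/n$. Since $T_1$ contains each index independently with probability $m/n$, we can couple the processes with $T_1$ so that all their points lie in $T_1$.

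A candidate $i$ has at most $s\kappa$ processes. Each of them has exactly one point with probability $\theta e^{-\theta}\ge\theta/e$, and given this event the point has distribution $q_\gamma$. If this happens for all of them, their points define a copy of $x^{(i)}$, which satisfies~\eqref{eqn:good} with probability at least $1/2$. As $\theta/e\ge(\log d)^{-4^s-2}\ge(\log d)^{-2\cdot4^s}$, the candidate yields a witness with probability at least
\[
\frac12(\theta/e)^{s\kappa}\ge\frac12(\log d)^{-2s4^s\kappa}\ge\frac12d^{-1/4}.
\]
These events are independent for the $k$ candidates, so one of them occurs with probability at least $1-\exp(-d^{1/12}/2)$.
\end{proof}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
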